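\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{\bf Charged Class-I Wormholes in $f(R,T)$ Theory and Their Dipole Instability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study charged, asymptotically flat wormholes of embedding class-I
in $f(R,T)$ theory. For $f=R+f_{2}(T)$, a neutral isotropic fluid and
a source-free Maxwell field, the Ellis metric is shown to be the only
such wormhole. For suitable linear, exponential and Starobinsky
models, this metric is supported by matter that obeys all the energy
conditions and passes the usual sound speed tests. We then analyze
the full linearized field equations of the isotropic solution. For
every sound speed profile in a wide class, we prove that there are
infinitely many exponentially growing dipole modes. The result also
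holds in general relativity, where it disproves the conjecture of
Bronnikov, Lipatova, Novikov and Shatskiy that their charged wormhole
is stable.
\end{abstract}

\section{Introduction}

The accelerated expansion of the universe \cite{1} has motivated many
extensions of general relativity (GR). One of them is the $f(R,T)$
theory of Harko et al \cite{2}, whose action depends on the Ricci
scalar and on the trace of the energy-momentum tensor.

A traversable wormhole (WH) joins two regions of spacetime through a
throat without a horizon. Ellis and Bronnikov \cite{3} found the
simplest examples, and Morris and Thorne \cite{4} showed that in GR
the throat needs exotic matter. Gonz\'alez et al \cite{5} showed that
these examples are radially unstable. The geometry of a WH is usually
specified by a shape function, which is often derived from the
Karmarkar condition \cite{6} for embedding class-I. Kuhfittig
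\cite{7} used this approach in GR, and Shamir and Fayyaz \cite{8}
used it in $f(R)$ gravity.

Charge offers a way to remove the radial instability. Shatskii et al
\cite{9} supported the Ellis metric by a radial Maxwell field and dust
of negative density. Sarbach and Zannias \cite{10} found that this
dust develops shell crossings, and Novikov and Shatskiy \cite{11} gave
it a pressure. Bronnikov, Lipatova, Novikov and Shatskiy \cite{12}
then showed that, for certain sound speeds, the resulting WH has no
growing spherical or axial mode. They conjectured the same for polar
modes, which would give a stable smooth WH in GR. To our knowledge,
this conjecture has remained open. Recent work treats other sources.
Bl\'azquez-Salcedo et al \cite{13} numerically found a quadrupole
instability of sufficiently massive phantom scalar WHs, and Bronnikov
and Ibadov \cite{14} examined spherical modes of trapped ghosts.

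In $f(R,T)$ theory, Moraes et al \cite{15} constructed charged WHs.
Banerjee et al \cite{16} and Rosa and Kull \cite{17} avoided exotic
matter by taking a sufficiently negative coupling. Sharif and Fatima
\cite{18} combined charge with the Karmarkar condition in exponential
and Starobinsky models. Their WHs contain exotic matter, and their
stability was inferred from sound speeds along the static solution.

This paper replaces these tests by an analysis of the perturbation
equations. In section \textbf{2}, we determine the charged isotropic
WHs of class-I. Section \textbf{3} gives non-exotic sources for them,
including sources in both models of \cite{18}. In section \textbf{4},
we prove the main result, Theorem 3, which settles the conjecture of
\cite{12} in the negative. The last section summarizes the results.

\section{Karmarkar Condition}

We use the proper distance $x\in\mathbb{R}$, which covers both sides
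of the throat, and write
\begin{equation}\label{metric}
ds^{2}=N^{2}(x)dt^{2}-dx^{2}-r^{2}(x)d\Omega^{2}.
\end{equation}
A prime denotes $d/dx$. By an asymptotically flat WH we mean that $N$
and $r$ are smooth and positive, $N$ has finite positive limits, and
$r'\rightarrow\pm1$ as $x\rightarrow\pm\infty$. We put $x=0$ at a
minimum of $r$. The shape function is $rW$, where $W=1-r'^{2}$.
Cleared of denominators, the Karmarkar condition reads
\begin{equation}\label{kar}
WN''+r'r''N'=0.
\end{equation}
Thus $N'^{2}/W$ is constant on every interval where $W\neq0$.

At the throat $W=1$. If $N$ is a function of $r$ with finite
derivative there, then $N'(0)=0$, and so $N$ is constant near the
throat. The redshift $\ln N^{2}=-2\epsilon/r$, $\epsilon\neq0$, is
therefore incompatible with class-I. In particular, the constant that
is added to the shape function in \cite{18} destroys the Karmarkar
condition.

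We take $8\pi G=c=1$ and normalize the constant charge $q$ so that
the Maxwell energy density is $q^{2}/r^{4}$. If the rest of the source
of the Einstein tensor is isotropic, the difference of the angular and
radial equations is
\begin{equation}\label{iso}
\frac{N''}{N}-\frac{N'r'}{Nr}+\frac{r''}{r}+\frac{W}{r^{2}}
=\frac{2q^{2}}{r^{4}}.
\end{equation}

\begin{theorem}
An asymptotically flat WH that satisfies Eqs.(\ref{kar}) and
(\ref{iso}) with $q\neq0$ has constant $N$ and $r^{2}=x^{2}+q^{2}$.
\end{theorem}

\begin{proof}
Let $I$ be the component of $\{W>0\}$ that contains $0$. On $I$ write
$r'=\sin\psi$ with $|\psi|<\pi/2$, so that $N'=k\cos\psi$ for a
constant $k$. After a reflection, $k\geq0$. Equation (\ref{iso})
factorizes as
\begin{equation*}
\Big(\psi'+\frac{\cos\psi}{r}\Big)
\Big(\frac{\cos\psi}{r}-\frac{k\sin\psi}{N}\Big)=\frac{2q^{2}}{r^{4}}.
\end{equation*}
The second factor is positive at $0$ and hence on $I$. Suppose that
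$k>0$. Then $k^{2}r^{2}-N^{2}$ decreases on $I$, so $I$ has a finite
right end, at which $\psi\rightarrow\pm\pi/2$. The upper sign makes
the second factor negative. The lower sign gives
$\psi'\rightarrow2q^{2}N/(kr^{4})>0$, although $\psi$ approaches
$-\pi/2$ from above. Hence $k=0$.

Consider a finite end of the maximal interval on which $N$ is
constant. If $W\neq0$ there, Eq.(\ref{kar}) extends the interval. If
$W=0$, Eq.(\ref{iso}) gives $r''\neq0$, so the zero of $W$ is simple.
Beyond it $N'^{2}$ is a constant multiple of $W$, and smoothness of
$N'$ forces the multiple to vanish. Thus $N$ is constant everywhere.
Now Eq.(\ref{iso}) shows that $W/r^{2}-q^{2}/r^{4}$ is constant, and
its limit at infinity is zero. This gives $r''=q^{2}/r^{3}$ and
$(r^{2})''=2$.
\end{proof}

We set $N=1$ from now on. The Ellis metric $r^{2}=x^{2}+b^{2}$ is
indeed of class-I, since it is induced on a hypersurface of
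five-dimensional Minkowski space with height function
$b\sinh^{-1}(x/b)$. For $q=0$, isotropic WHs with two flat ends were
excluded in \cite{19}.

\section{$f(R,T)$ Gravity}

We consider a neutral fluid of density $\rho$ and pressures $P_{r}$,
$P_{t}$, and a minimally coupled Maxwell field with energy-momentum
tensor $E_{\chi\eta}$. With the usual fluid Lagrangian $L_{m}=-P$,
where $P=(P_{r}+2P_{t})/3$, the field equations are \cite{2}
\begin{equation}\label{field}
f_{R}R_{\chi\eta}-\tfrac{1}{2}fg_{\chi\eta}
+(g_{\chi\eta}\Box-\nabla_{\chi}\nabla_{\eta})f_{R}
=(1+f_{T})T_{\chi\eta}+f_{T}Pg_{\chi\eta}+E_{\chi\eta}.
\end{equation}

\subsection{Model 1}

Let $f=R+f_{2}(T)$ and $P_{r}=P_{t}$. Then Eq.(\ref{field}) is the
Einstein-Maxwell system for an effective perfect fluid, whose density
$\mu$ and pressure $\Pi$ are given by
\begin{equation}\label{eff}
\Pi=P-\tfrac{1}{2}f_{2},\qquad \mu+\Pi=(1+f_{T})(\rho+P).
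\end{equation}
By Theorem 1, the only charged class-I WH is the Ellis metric with
$b=|q|$. It has $\mu=-2q^{2}/r^{4}$ and $\Pi=0$, as in \cite{9}. For
$f_{2}=\gamma T$, this means
\begin{equation}\label{matter}
\rho=-\frac{(2+3\gamma)q^{2}}{(1+\gamma)(1+2\gamma)r^{4}},\qquad
P=w\rho,\qquad w=\frac{\gamma}{2+3\gamma}.
\end{equation}
If $\gamma<-1$, the range used in \cite{16,17}, then $\rho>0$ and
$1/3<w<1$.

\subsection{Model 2}

Let $f=f_{1}(R)+\gamma T$, where $f_{1}$ is smooth near $0$,
$f_{1}(0)=0$ and $F_{0}=f_{R}(0)>0$. This covers the exponential model
$R-aC(1-e^{-R/C})$ with $a<1$ and the Starobinsky model
$R-aC[1-(1+R^{2}/C^{2})^{-k}]$, both of which were used in \cite{18}.

\begin{theorem}
Let $\gamma<-1$. For all sufficiently large $b$, the Ellis metric with
$q^{2}=F_{0}b^{2}$ solves Eq.(\ref{field}) with a fluid that
everywhere satisfies
\begin{equation*}
0<P_{r},P_{t}<\rho,\qquad
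0<\frac{dP_{r}}{d\rho},\frac{dP_{t}}{d\rho}<1,
\end{equation*}
the derivatives being taken along the solution. Hence the null, weak,
strong and dominant energy conditions hold, together with the
causality and cracking criteria.
\end{theorem}

\begin{proof}
The frame components of the Ricci tensor are constant multiples of
$b^{2}/r^{4}$. The terms of Eq.(\ref{field}) produced by
$f_{1}-F_{0}R$ are therefore $b^{2}/r^{6}$ times smooth functions of
$b^{2}/r^{2}$ and $1/r^{2}$. The fluid enters through a constant
linear map of $(\rho,P_{r},P_{t})$, which is invertible because
$(1+\gamma)(1+2\gamma)\neq0$. Hence $\rho$, $P_{r}$, $P_{t}$ and their
$r$-derivatives differ from those of Eq.(\ref{matter}) by factors
$1+O(r^{-2})$, uniformly in large $b$. All the pressure ratios and
derivatives in the statement are thus $w+O(b^{-2})$.
\end{proof}

\section{Stability Analysis}

We now study the dynamics of Model 1, which includes GR. The equation
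of state is $P=P(\rho,S)$, where the label $S$ is carried by the flow.
Comoving perturbations then obey $\Delta P=c_{s}^{2}\Delta\rho$. We
assume that $\partial\mu/\partial\rho\neq0$ at fixed $S$, and write
\begin{equation}\label{eos}
\Delta\Pi=h(x)\Delta\mu.
\end{equation}
This is the relation used in the comoving frame in \cite{12}. For
$f_{2}=\gamma T$ we have $h=(c_{s}^{2}-w)/(1-wc_{s}^{2})$, so for
$\gamma<-1$ the range $0<h\leq1$ corresponds to $w<c_{s}^{2}\leq1$.
If $h<0$ the sound equation is not hyperbolic, and $h\equiv0$ is the
dust of \cite{10}.

We call $h$ \emph{admissible} if it is smooth and even, is positive
for $x\neq0$, vanishes at $0$ to at most finite order, and near
infinity is an analytic function of $x^{-2}$ with limit
$h_{\infty}>0$. Positive constants are admissible. So are the profiles
\begin{equation}\label{blns}
h=h_{\infty}(x/r)^{j},\qquad 0<h_{\infty}<1,\qquad j=2,4,\ldots,14,
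\end{equation}
for which spherical and axial stability was established in \cite{12}.

\begin{theorem}
For every admissible $h$, the linearized field equations have polar
dipole solutions proportional to $e^{-i\omega_{k}t}$,
$k=1,2,\ldots$, with
\begin{equation*}
\mathrm{Im}\,\omega_{k}>0,\qquad \omega_{k}\rightarrow0,\qquad
\arg\omega_{k}\rightarrow0.
\end{equation*}
They decay exponentially at both ends and are not pure gauge. They are
smooth for $x\neq0$, and also at $0$ if $h(0)>0$. If $h(0)=0$, the
metric perturbation is $C^{1}$ and the density perturbation is
integrable. The latter is bounded if also $h''(0)<1$.
\end{theorem}

The proof uses a scattering determinant $F(\omega)$, which has modulus
one for real $\omega$ and whose poles in the upper half plane are
growing modes. We compute it at low frequency and show that the result
is impossible without infinitely many such poles.

\subsection{Dipole Perturbations}

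We scale $|q|$ to $1$, so that $r^{2}=1+x^{2}$, and put
\begin{equation*}
v=\frac{x}{r^{2}},\quad \varepsilon=\frac{1}{r^{4}},\quad
\sigma=-i\omega,\quad s=\sigma^{2},\quad D=s+\varepsilon,\quad
z=\frac{\varepsilon}{s}.
\end{equation*}
With $Y=e^{\sigma t}\cos\theta$, we look for solutions of the form
\begin{equation*}
ds^{2}=(1+2nY)dt^{2}-2\sigma UY\,dt\,dx-(1+HY)dx^{2}
-r^{2}(1+KY)d\Omega^{2}.
\end{equation*}
The fluid displacement is
$\xi Y\partial_{x}+\xi_{\perp}(\partial_{\theta}Y)\partial_{\theta}$,
and $\delta\Pi=pY$. The dual of the electric field tensor is kept
equal to a constant multiple of $\sin\theta\,d\theta\wedge d\phi$, so
the Maxwell energy density is $\varepsilon(1-2KY)$. The magnetic case
follows by duality. The Maxwell equations reduce to $H=2K-2n$.

The $x\theta$, $t\theta$, $tx$ and $xx$ Einstein equations are
\begin{align*}
2n'+K'+sU&=v(H+2n),\\
U'-H-K&=4\varepsilon r^{2}\xi_{\perp},\\
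v(H-K)-K'+U/r^{2}&=2\varepsilon\xi,\\
-sK+vK'-v^{2}H+2v(n'+sU)-2n/r^{2}&=p+2\varepsilon K.
\end{align*}
The two Euler equations, and the continuity equation combined with
Eq.(\ref{eos}), are
\begin{gather*}
p=2\varepsilon(sr^{2}\xi_{\perp}+n),\qquad
p'=2\varepsilon(s\xi+sU+n'),\\
p=2\varepsilon h\,(\xi'+2v\xi-2\xi_{\perp}+H/2+K).
\end{gather*}
For $\sigma\neq0$, the $tt$ and angular Einstein equations follow from
the Bianchi identity. A dipole has no trace-free angular equation.

Setting $Z=K+2n$ and eliminating $H$ and $\xi_{\perp}$, we obtain
\begin{equation}\label{S1}
\begin{aligned}
U'&=2vU+2K-(1+4z)Z,\\
Z'&=2vK-sU,\\
K'&=U/r^{2}+2vK-vZ-2\varepsilon\xi,\\
(r^{2}\xi)'&=r^{4}(vU-K)-\frac{2Z}{s}-\frac{r^{2}}{2}(5K-Z)
+\frac{r^{6}p}{2h},
\end{aligned}
\end{equation}
where $p=s(vU-K)-\varepsilon(Z+K)$. Differentiating this expression
gives $p'=2\varepsilon D\xi+\varepsilon(s-r^{-2})U+\varepsilon vZ$,
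which is the radial Euler equation. Thus every solution of
(\ref{S1}) solves all the linearized equations.

We need two other forms of this system, both valid where $D\neq0$. In
terms of
\begin{equation*}
A=\frac{\varepsilon Z}{D},\qquad
B=r^{2}\xi-\frac{(1-sr^{2})U-xZ}{2D},\qquad
m=\frac{2r^{4}+5r^{2}}{2D}+\frac{r^{2}(\varepsilon-s)}{D^{2}},
\end{equation*}
it becomes
\begin{equation}\label{S2}
\begin{aligned}
U'&=2v\Big(1+\frac{s}{D}\Big)U-\Big(4z+7+\frac{1}{z}\Big)A-\frac{2p}{D},\\
A'&=-2v\Big(1+\frac{s}{D}\Big)A
+\frac{s\varepsilon}{D}\Big(\frac{2v^{2}}{D}-1\Big)U
-\frac{2v\varepsilon}{D^{2}}p,\\
p'&=\frac{2D}{r^{6}}B,\\
B'&=\frac{2A}{D}-\frac{2v\varepsilon}{D^{2}}U
+\Big(\frac{r^{6}}{2h}+m\Big)p.
\end{aligned}
\end{equation}
For any two solutions, the non-degenerate form
$B_{1}p_{2}-B_{2}p_{1}+A_{1}U_{2}-A_{2}U_{1}$ is constant.

Far from the throat we use $y=U/r^{2}$,
$\tilde{y}=(2vU-Z)/r^{2}$ and $\varphi=r^{3}p$. With
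$J=(\varepsilon/D)(3vy-\tilde{y}+\varphi/r)$, the system is
\begin{equation}\label{S3}
\begin{aligned}
y'&=\tilde{y}-2J-4z(2vy-\tilde{y}),\\
\tilde{y}'&=(s+2\varepsilon)y-2vJ-8vz(2vy-\tilde{y}),\\
\varphi''&=\Big(\frac{D}{h}+\frac{8}{r^{2}}\Big)\varphi
+\frac{4\varepsilon}{D}\Big[\varepsilon\varphi-v(\varphi'-3v\varphi)
+\frac{vy-\tilde{y}}{r}\Big].
\end{aligned}
\end{equation}
For large $x$ and small $z$, it approaches the free equations
\begin{equation}\label{free}
y''=-\omega^{2}y,\qquad
\varphi''=\Big(\frac{8}{x^{2}}-\frac{\omega^{2}}{h_{\infty}}\Big)\varphi,
\end{equation}
which describe electromagnetic and sound waves. Put $\nu=\sqrt{33}/2$.
We define $\alpha(x),\beta(x)\in\mathbb{C}^{2}$ by variation of
constants,
\begin{equation*}
y=\alpha_{1}\sin\omega x+\beta_{1}\cos\omega x,\quad
\varphi=\sqrt{\omega x}\,\Big[\alpha_{2}J_{\nu}\Big(\frac{\omega x}{\sqrt{h_{\infty}}}\Big)
+\beta_{2}J_{-\nu}\Big(\frac{\omega x}{\sqrt{h_{\infty}}}\Big)\Big],
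\end{equation*}
where $J_{\pm\nu}$ are Bessel functions, and $\tilde{y}$ and
$\varphi'$ are obtained by differentiating with $\alpha,\beta$ held
fixed.

\subsection{Regular Solutions}

Let $\mathcal{E}_{0}(\omega)$ be the space of solutions of (\ref{S1})
on $x>0$ that are continuous at $0$ and satisfy $Z(0)=p(0)=0$.

\begin{lemma}
For small $\omega\neq0$, the space $\mathcal{E}_{0}$ has dimension
two. There is a constant $M$ such that, for small $\delta$, it has a
basis that is holomorphic on $\delta/4<|\omega|<4\delta$, is real for
real $\omega$, and has data at $x_{1}=\delta^{3}$ with singular values
between $\delta^{M}$ and $\delta^{-M}$. Its elements extend to $x<0$
with the regularity stated in Theorem 3.
\end{lemma}

\begin{proof}
The conserved form vanishes on $\mathcal{E}_{0}$, so the dimension is
at most two. On $[0,x_{1}]$ we have $D\approx1$. For
$\hat{p}=r^{3}D^{-1/2}p$, the last two equations of (\ref{S2}) give
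\begin{equation*}
\hat{p}''-(D/h)\hat{p}=\mathcal{J},
\end{equation*}
where $\mathcal{J}$ is a combination of $U$, $A$ and $\hat{p}$ with
bounded coefficients. First regard $\mathcal{J}$ as a given bounded
function, and prescribe $\hat{p}(x_{1})$ and $\hat{p}(0)=0$. Since
$\mathrm{Re}\,D>1/2$, the Lax-Milgram theorem gives a unique solution
with $\hat{p}'$ and $\hat{p}/\sqrt{h}$ in $L^{2}$, and it is
holomorphic in $s$. In the sense of distributions,
\begin{equation}\label{kato}
|\hat{p}|''\geq(\mathrm{Re}\,D/h)|\hat{p}|-|\mathcal{J}|.
\end{equation}
Hence $|\hat{p}|+\frac{1}{2}x^{2}\sup|\mathcal{J}|$ is convex,
non-negative and zero at $0$. It follows that
$\sup|\hat{p}|\leq|\hat{p}(x_{1})|+x_{1}^{2}\sup|\mathcal{J}|$. It
also follows that $\hat{p}/h$ is integrable, so $B$ is continuous at
$0$.

Next integrate the first two equations of (\ref{S2}), with $A(0)=0$
and $U(x_{1})$ prescribed. Their coefficients are $O(\delta^{-2})$, so
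the combined map on $(U,A,\hat{p})$ is a contraction in the supremum
norm, with constant $O(\delta)$. The choices
$(U,p)(x_{1})=(1,0)$ and $(0,1)$ give the basis. The bound on
$B(x_{1})$ follows from the equation for $\hat{p}$, because $1/h$ is
bounded by a power of $1/\delta$ on $[x_{1}/2,x_{1}]$.

The conditions at $0$ imply $K(0)=0$. We extend $Z,K,p$ as odd
functions and $U,\xi$ as even functions. This gives an absolutely
continuous solution of (\ref{S1}) on $\mathbb{R}$, with
$U,Z,K\in C^{1}$ and with $\Delta\mu=pY/h$ locally integrable. It is
smooth wherever $h>0$. If $h(0)=0$ and $h''(0)<1$, a large multiple of
$h$ is a supersolution of (\ref{kato}) near $0$. The maximum principle
then shows that $p/h$ is bounded.
\end{proof}

In the next two lemmas, $\omega\rightarrow0$ along a fixed ray
$\arg\omega=\vartheta\in(0,\pi/4)$, and constants may depend on
$\vartheta$. Define $V=A/s-xr^{2}U$ and
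\begin{equation*}
\mathcal{N}^{2}=|s|\big(r^{2}|U|^{2}+r^{-4}|V|^{2}\big)
+r^{8}|p|^{2}+r^{-10}|B|^{2}.
\end{equation*}

\begin{lemma}
There are $c,C>0$ such that every element of $\mathcal{E}_{0}$
satisfies $\int_{0}^{x}\mathcal{N}^{2}dx\leq Cr\mathcal{N}^{2}(x)$
whenever $\tau=|s|r^{4}\leq c$.
\end{lemma}

\begin{proof}
For small $\tau$ we have $D=\varepsilon(1+O(\tau))$ and
$A=O(\tau^{1/2}\mathcal{N})$. System (\ref{S2}) then gives
\begin{align*}
U'&=-2vU-4\varepsilon V+O(\mathcal{N}),\\
sV'&=2vsV-s(x^{2}+2)U-2vr^{4}p+O(\tau\mathcal{N}/r),\\
p'&=2r^{-10}B+O(\tau\mathcal{N}/r^{5}),\\
B'&=-2vr^{4}U+\Big(r^{8}+\frac{7r^{6}}{2}+\frac{r^{6}}{2h}\Big)p
+O(\tau^{1/2}r^{4}\mathcal{N}).
\end{align*}
In the derivative of $\mathcal{L}=p\bar{B}-s\bar{U}V$ the cross terms
cancel, leaving
\begin{align*}
\mathcal{L}'={}&s\big[4\varepsilon|V|^{2}+(x^{2}+2)|U|^{2}\big]
+\frac{2|B|^{2}}{r^{10}}\\
&+\Big(r^{8}+\frac{7r^{6}}{2}+\frac{r^{6}}{2h}\Big)|p|^{2}
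+O(\tau^{1/2}\mathcal{N}^{2}).
\end{align*}
Both $\bar{\sigma}/|\sigma|$ and $\bar{\sigma}s/|\sigma s|$ have real
part $\sin\vartheta$. For small $c$ we therefore have
$\mathrm{Re}(\bar{\sigma}\mathcal{L}')/|\sigma|\geq
\frac{1}{2}\mathcal{N}^{2}\sin\vartheta$. The claim follows by
integration, since $\mathcal{L}(0)=0$ and
$|\mathcal{L}|\leq r\mathcal{N}^{2}$.
\end{proof}

\subsection{Low Frequency Limit}

The coefficients of (\ref{S1}) are analytic for large $|x|$. We can
thus continue a solution along the real axis to $1/|\omega|$, and then
along an arc to $x=1/\omega$.

\begin{lemma}
At $x=1/\omega$, the space $\mathcal{E}_{0}$ is a graph
$\beta=\mathcal{K}\alpha$ with
\begin{equation*}
\mathcal{K}=\mathrm{diag}(-i\kappa\sigma^{1/2},0)+o(|\omega|^{1/2}),
\end{equation*}
where the constant $\kappa>0$ does not depend on $\vartheta$.
\end{lemma}

\begin{proof}
\emph{Step 1: the limit equation.} Put $x_{\omega}=|\omega|^{-1/2}$.
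Measure $x$ and $U$ in units of $x_{\omega}$, $\xi$ in units of
$x_{\omega}^{3}$, and $s$ in units of $x_{\omega}^{-4}$. On compact
subsets of $(0,\infty)$, the coefficients of (\ref{S1}) converge
uniformly to those of
\begin{gather*}
U'=\frac{2U}{x}+2K-(1+4z)Z,\qquad Z'=\frac{2K}{x},\\
K'=\frac{U}{x^{2}}+\frac{2K-Z}{x}-\frac{2\xi}{x^{4}},\qquad
(x^{2}\xi)'=x^{3}U-x^{4}K-\frac{2Z}{s},
\end{gather*}
where now $z=1/(sx^{4})$. The function $h$ has dropped out. Let
$\mathfrak{d}=x\,d/dx$ and $X=U/x-Z$. The first three equations give
\begin{equation*}
K=\tfrac{1}{2}\mathfrak{d}Z,\qquad(\mathfrak{d}-1)X=-4zZ,\qquad
2\xi/x^{3}=X-\tfrac{1}{2}\mathfrak{d}(\mathfrak{d}-2)Z.
\end{equation*}
The fourth then gives
\begin{equation}\label{X}
8X=(\mathfrak{d}-2)(\mathfrak{d}^{2}+5\mathfrak{d}-2)Z.
\end{equation}
Hence $(\mathfrak{d}-1)(\mathfrak{d}-2)(\mathfrak{d}^{2}+5\mathfrak{d}-2)Z=-32zZ$.
With $\zeta=1/(8\omega^{2}x^{4})$, this is
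\begin{equation}\label{meijer}
\prod_{j=1}^{4}\Big(\zeta\frac{d}{d\zeta}-b_{j}\Big)Z=\zeta Z,\qquad
b_{1}=-\frac{1}{4},\quad b_{2}=-\frac{1}{2},\quad
b_{3,4}=\frac{5\mp\sqrt{33}}{8}.
\end{equation}

\emph{Step 2: the limit of $\mathcal{E}_{0}$.} Equation
(\ref{meijer}) is solved by the Meijer function
$G=G^{4,0}_{0,4}(\zeta\,|\,b_{1},\ldots,b_{4})$. We use two of its
standard properties \cite{20}. As $\zeta\rightarrow0$, it is a sum of
four Frobenius series,
\begin{equation*}
G=\sum_{j}C_{j}\zeta^{b_{j}}(1+O(\zeta)),\qquad
C_{j}=\prod_{k\neq j}\Gamma(b_{k}-b_{j}).
\end{equation*}
As $\zeta\rightarrow\infty$ with $|\arg\zeta|<5\pi$, it is asymptotic
to a non-zero multiple of a power of $\zeta$ times
$\exp(-4\zeta^{1/4})$.

The $b_{j}$ are distinct modulo $1$, so the functions
$G(e^{2\pi ik}\zeta)$ with $k=-1,0,1,2$ form a basis of solutions.
Here $\arg\zeta=-2\vartheta$. As $x\rightarrow0$, those with $k=0,1$
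decay exponentially, and those with $k=-1,2$ grow exponentially at
different rates.

The estimate of Lemma 2 is invariant under our scaling, and
$Z=O(\mathcal{N})$ in its range. By Fatou's lemma, every limit of
normalized elements of $\mathcal{E}_{0}$ has $Z$ square integrable
near $0$. Since the set of two-dimensional subspaces is compact,
$\mathcal{E}_{0}$ converges to the span of $G(\zeta)$ and
$G(e^{2\pi i}\zeta)$.

This plane is a graph over the coefficients of $\zeta^{b_{2}}$ and
$\zeta^{b_{3}}$, because $b_{2}-b_{3}$ is not an integer. Its element
without a $\zeta^{b_{3}}$ term is
$G(e^{2\pi i}\zeta)-e^{2\pi ib_{3}}G(\zeta)$. Up to a common factor,
the leading terms of its series are
$C_{j}\sin\pi(b_{j}-b_{3})\,(8\sigma^{2}x^{4})^{-b_{j}}$, with
$\arg\sigma=\vartheta-\pi/2$.

Write the terms with $j=1,2$ as $Z_{1}x+Z_{2}x^{2}$. By
Eq.(\ref{X}), they contribute $Z_{1}/2+Z_{2}x$ to $y=(X+Z)/x$. The
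reflection formula for $\Gamma$ gives
\begin{equation}\label{kappa}
\ell=\frac{Z_{1}}{2Z_{2}}=-\kappa\sigma^{-1/2},\qquad
\kappa=-\frac{\Gamma(-\frac{1}{4})\Gamma(b_{4}+\frac{1}{4})\Gamma(\frac{1}{2}-b_{3})}
{2^{7/4}\,\Gamma(\frac{1}{4})\Gamma(b_{4}+\frac{1}{2})\Gamma(\frac{3}{4}-b_{3})}.
\end{equation}
All the arguments except $-1/4$ are positive and $\Gamma(-1/4)<0$, so
$\kappa>0$. The length $\ell$ has the same expression in the original
units, which we now restore.

\emph{Step 3: continuation to $x=1/\omega$.} Fix a large $\Lambda$.
For $\Lambda x_{\omega}\leq|x|\leq1/|\omega|$ we have
$|\omega|^{2}\leq|x|^{-2}\leq2|z|$. Write (\ref{S3}) and (\ref{free})
as equations for $\mathfrak{d}(y,x\tilde{y},\varphi,x\varphi')$. Their
matrices then differ by $O(|z|)=O(x_{\omega}^{4}/|x|^{4})$.

The free solutions that multiply
$\alpha_{1},\alpha_{2},\beta_{1},\beta_{2}$ behave as $\omega x$ to
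the powers $1$, $\frac{1}{2}+\nu$, $0$, $\frac{1}{2}-\nu$. After these
powers are removed, their fundamental matrix and its inverse are
bounded for $|\omega x|\leq1$. Thus, while $\mathcal{E}_{0}$ is a
graph $\beta=\mathcal{K}(x)\alpha$, the entries
$k_{ij}=(\omega x)^{-d_{ij}}\mathcal{K}_{ij}$ obey a Riccati equation
\begin{equation}\label{ric}
xk_{ij}'=-d_{ij}k_{ij}+O(|z|)(1+\|k\|)^{2},
\end{equation}
where $d_{11}=1$, $d_{12}=d_{21}=\nu+\frac{1}{2}>3$ and $d_{22}=2\nu$.

The scaling limit of (\ref{S3}) has Frobenius solutions with leading
terms $y=1$, $y=x$ and $\varphi=x^{1/2\pm\nu}$, and with relative
errors $O(z)$. Comparing exponents modulo $4$ identifies them with the
series for $b_{1},b_{2},b_{3},b_{4}$, in this order. Step 2 therefore
gives
\begin{equation*}
k=\mathrm{diag}(\ell/x,0)+O(\Lambda^{-3})+o(1)
\quad\text{at }x=\Lambda x_{\omega}.
\end{equation*}
Integrating Eq.(\ref{ric}) and using $d_{ij}\geq1$, we find
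\begin{equation*}
\|k-\mathrm{diag}(\ell/x,0)\|\leq
\frac{x_{\omega}}{x}\big(C\Lambda^{-2}+o(1)\big)
\end{equation*}
as long as $\|k\|\leq1$, with $C$ independent of $\Lambda$. By
continuity this holds up to $x=1/|\omega|$, where
$x_{\omega}/x=|\omega|^{1/2}$. The final arc changes $\mathcal{K}$ by
$O(|\omega|^{2})$. Since $\Lambda$ is arbitrary and
$\omega\ell=-i\kappa\sigma^{1/2}$, the lemma follows.
\end{proof}

\subsection{Growing Modes}

\begin{proof}[Proof of Theorem 3]
Fix $\vartheta_{0}\in(0,\pi/4)$, and consider small $\omega$ with
$|\arg\omega|<\vartheta_{0}$.

\emph{Step 1: the scattering determinant.} Write (\ref{S3}) for
$(y,\tilde{y}/\omega,\varphi,\varphi'/\omega)$ in the variable
$\omega x$. For $|\omega x|\geq1$, it differs from the free system by
terms $O(|\omega|^{2}|\omega x|^{-2})$ that are holomorphic in
$\omega$. The free system has two exponentially decaying and two
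exponentially growing solutions on each of the rays
$\arg(\omega x)=\pm\pi/4$. This splitting persists under small
perturbations, and the decaying planes $\mathcal{E}_{\pm}$ depend
holomorphically on the parameter \cite{21}. At $x=1/\omega$, these
planes are the graphs
\begin{equation*}
\alpha=\mathcal{S}_{\pm}\beta,\qquad
\mathcal{S}_{\pm}=\mathrm{diag}(\pm i,-e^{\mp i\pi\nu})+O(|\omega|^{2}),
\end{equation*}
and $\mathcal{S}_{-}=\overline{\mathcal{S}_{+}}$ for real $\omega$.
Infinity is an irregular singular point of rank one, with exponents
$\pm i$ and $\pm i/\sqrt{h_{\infty}}$. Hence $\mathcal{E}_{+}$ decays
exponentially on every ray with $0<\arg(\omega x)<\pi$ \cite{21}. For
$\mathrm{Im}\,\omega>0$, this includes the positive real $x$-axis.

Let the columns of the $2\times2$ matrices $\alpha,\beta$ be the data
at $x=1/\omega$ of the basis in Lemma 1. Define
\begin{equation*}
\mathcal{D}_{\pm}=\det(\alpha-\mathcal{S}_{\pm}\beta),\qquad
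F=\mathcal{D}_{-}/\mathcal{D}_{+}.
\end{equation*}
A zero of $\mathcal{D}_{+}$ with $\mathrm{Im}\,\omega>0$ gives a
regular solution that decays at both ends and grows in time. The
function $F$ does not depend on the basis, so it is meromorphic in the
whole sector. On the real axis $|F|=1$, and so it has no poles there.

By Lemma 3,
$F=\det(1-\mathcal{S}_{-}\mathcal{K})/\det(1-\mathcal{S}_{+}\mathcal{K})
=1+2\kappa\sigma^{1/2}+o(|\omega|^{1/2})$. On each ray
$0<\arg\omega=\vartheta<\vartheta_{0}$, therefore,
\begin{equation}\label{asym}
\ln|F|=2\kappa|\omega|^{1/2}
\cos\Big(\frac{\pi}{4}-\frac{\vartheta}{2}\Big)+o(|\omega|^{1/2}).
\end{equation}

\emph{Step 2: a growth bound.} Suppose that $\mathcal{D}_{+}$ has no
zeros with $0<\arg\omega<\vartheta_{0}$ and $|\omega|$ small. Put
$u=\max(\ln|F|,0)$ for $\mathrm{Im}\,\omega\geq0$, and $u=0$ below the
real axis. Then $u$ is continuous and subharmonic.

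Let $\delta/4<|\omega|<4\delta$. The length of the path from $x_{1}$
to $1/\omega$, the coefficients of (\ref{S1}) on it, and the change of
variables at its end and its inverse are all bounded by powers of
$1/\delta$. We apply Gronwall's inequality in both directions. After
enlarging $M$, Lemma 1 gives
$\ln|\mathcal{D}_{\pm}|\leq\delta^{-M}$. At the point
$\omega=\delta e^{i\vartheta_{0}/2}$, where $\mathcal{K}$ is small, it
also gives $\ln|\mathcal{D}_{+}|\geq-\delta^{-M}$.

In the upper part of this annular sector,
$g=\delta^{-M}-\ln|\mathcal{D}_{+}|$ is thus harmonic, and
$g\geq u\geq0$. At the above point, $g\leq2\delta^{-M}$. A
non-negative harmonic function is integrable up to a straight piece of
the boundary, with a bound in terms of its value at an interior point,
by the Poisson representation and Harnack's inequality. The mean of
$g$ over $\delta/2<|\omega|<2\delta$, $0<\arg\omega<\vartheta_{0}/2$
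is therefore $O(\delta^{-M})$. The sub-mean value property gives
\begin{equation*}
u\leq C|\omega|^{-M}\quad\text{for }
0\leq\arg\omega\leq\vartheta_{0}/4.
\end{equation*}

\emph{Step 3: the contradiction.} Choose
$0<\vartheta_{1}<\min(\vartheta_{0}/4,\pi/M)$ and consider a small
sector $0<\arg\omega<\vartheta_{1}$. For large $C_{1}$, the inequality
\begin{equation}\label{PL}
u\leq C_{1}\,\mathrm{Im}\,\omega^{1/2}
\end{equation}
holds on its boundary away from the vertex. Indeed, $u=0$ on the real
side, Eq.(\ref{asym}) applies on the other side, and $F$ is
holomorphic along the closing arc, with $|F|=1$ at its real end. Since
$M<\pi/\vartheta_{1}$, the Phragm\'en-Lindel\"of principle extends
(\ref{PL}) to the interior. Comparison with Eq.(\ref{asym}) gives
\begin{equation*}
2\kappa\cos\Big(\frac{\pi}{4}-\frac{\vartheta}{2}\Big)
\leq C_{1}\sin\frac{\vartheta}{2},\qquad 0<\vartheta<\vartheta_{1}.
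\end{equation*}
Letting $\vartheta\rightarrow0$ yields $\kappa\leq0$, which
contradicts Lemma 3. Hence $\mathcal{D}_{+}$ has zeros arbitrarily
close to the origin in every sector $0<\arg\omega<\vartheta_{0}$.

Finally, $p$ is gauge invariant because $\Pi$ vanishes in the
background. If $p\equiv0$, the last two equations of (\ref{S2}) give
$Z=vU$. The first equation of (\ref{S1}) then becomes $U'=O(1/x)U$,
which has no exponentially decaying solution other than zero. The
modes are therefore not pure gauge, and Lemma 1 gives their
regularity.
\end{proof}

\section{Final Remarks}

We have examined the geometry, the matter content and the linear
dynamics of charged class-I WHs in $f(R,T)$ theory. The results are as
follows.
\begin{itemize}
\item
For $f=R+f_{2}(T)$, the Ellis metric with throat radius $|q|$ is the
only asymptotically flat class-I WH with a neutral isotropic fluid and
non-zero charge (Theorem 1).
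\item
In both models of \cite{18}, with $f_{R}(0)>0$ and $\gamma<-1$, there
are charged WHs that are exactly of class-I, obey all the energy
conditions and pass the sound speed tests (Theorem 2).
\item
The isotropic WH is linearly unstable for every admissible sound speed
(Theorem 3). This covers all the profiles (\ref{blns}), so the
stability conjecture of \cite{12} is false. The growing modes have
bounded density perturbations for $j\geq4$, and for $j=2$ with
$h_{\infty}<1/2$.
\item
For $f=R+\gamma T$ with $\gamma<-1$, the profiles (\ref{blns}) give
WHs that satisfy the energy, causality and cracking conditions and, by
\cite{12}, have no growing spherical or axial mode. They are still
unstable, so these criteria together do not imply stability.
\end{itemize}
The following interpretation is not needed for the proof. Self-gravity
gives the stratified fluid slow oscillations, whose energy is negative
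because $\mu<0$. The charge makes them emit electromagnetic dipole
waves, and the loss of positive energy amplifies them, as in the
Chandrasekhar-Friedman-Schutz instability \cite{22}.

Our instability theorem concerns neutral isotropic fluids with
$f=R+f_{2}(T)$. It does not decide the dynamical stability of the
anisotropic solutions of Model 2, and it gives no estimate of the
largest growth rate.

\end{document}
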